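\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Short Proof of the Integrability Criterion for Banach--Lie Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
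\DeclareMathOperator{\Lts}{Lts}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of M.~Klotz, a Banach--Lie triple system comes from a symmetric space exactly when its period group is discrete. We give a short proof of this theorem, including the comparison with an enveloping symmetric Lie algebra. A simply connected Lie group is made to act on a set of frames of the symmetric space, and this forces the exponential map to send every period to the base point. We also find that the period groups of the triple system and of the Lie algebra agree up to a factor of two.
\end{abstract}

\section{Introduction}

Following O.~Loos (cf.\ \cite{Loo69}), a \emph{symmetric space} can be described by its point reflections alone. It is a manifold $M$ with a smooth product $\mu(p,q)=p\cdot q$ for which every $\mu_p\colon q\mapsto p\cdot q$ is an involution, preserves the product, and has $p$ as an isolated fixed point. The tangent space at a point is a Lie triple system, and the Lie triple systems arising in this way are called \emph{integrable}.

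In finite dimensions, integrability is automatic by Lie's third theorem. In the Banach setting, it already fails for Lie algebras. By the work of W.~T.~van Est and Th.~J.~Korthagen, the obstruction is the non-discreteness of a subgroup $\Pi(\fg)$ of the center $\fz(\fg)$, the period group (cf.\ \cite{EK64} and \cite{GN03}). In \cite{Klo10b}, M.~Klotz attaches a period group $\Pi(\fm)$ to every Banach--Lie triple system $\fm$. His main theorem concerns any symmetric Banach--Lie algebra $\fg=\fg_+\oplus\fm$ with $\fz(\fg)=\fz(\fm)$ and states that
\[
\fm\text{ is integrable}\iff\fg\text{ is integrable}\iff\Pi(\fm)\text{ is discrete}\iff\Pi(\fg)\text{ is discrete}.
\]
The aim of this note is a short proof of this theorem (Theorem~\ref{th:main}).

The hard part is to get from a symmetric space $M$, which comes without any Lie group, to the discreteness of the periods. In \cite{Klo10b}, path spaces, loop spaces and universal coverings are first made into symmetric spaces, and a diagram of exact sequences is transferred to them from symmetric pairs. Discreteness is then obtained by showing that a certain integral subspace is a submanifold. This rests on a Banach version of the Cartan--Ambrose--Hicks theorem (cf.\ \cite{Klo09}) and on the theory of subspaces and kernels in \cite{Klo10a}. A second argument, for the standard embedding of $\fm$, rests on the Lie group structure of the automorphism group of $M$.

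We use none of these results. Both period groups are defined by means of one simply connected symmetric Lie group $E$, with Lie algebra $\fe_+\oplus\fe_-$. We consider the set of all morphisms from $\fe_-$ to tangent spaces of $M$, which we call frames. A computation in a normal chart shows that a neighborhood of the identity in $E$ acts on this set, and the monodromy principle for groups extends the action to $E$. This principle applies to abstract permutation groups, so the set of frames needs no manifold structure and not even a topology. The action shows that the exponential map of $M$ is constant on $\Pi(\fm)$. As it is injective near $0$, the group $\Pi(\fm)$ is discrete. The other implications take a few lines each, and we obtain in addition that $2\Pi(\fm)\subseteq\Pi(\fg)$.

The definition of $\Pi(\fm)$, the inclusion $\Pi(\fg)\subseteq\Pi(\fm)$, the order of the implications and the plan of mapping a homogeneous space of $E$ into $M$ are taken from \cite{Klo10b}, which is modelled on \cite{GN03}. The statement of Proposition~\ref{prop:global} also follows from \cite[Th.~5.20]{Klo09}. Our contribution is its direct proof, together with the observation that no further structure theory is needed. Lemma~\ref{lem:jacobi} is the classical description of Jacobi fields (cf.\ \cite[Th.~IV.4.1]{Hel78}), and its use for comparing two spaces goes back to \'E.~Cartan. The action on frames is a set-theoretic form of the flat Cartan connection of a symmetric space (cf.\ \cite{Sha97}). Local homomorphisms into abstract groups are a familiar tool for Banach--Lie algebras (cf.\ \cite{EK64} and \cite{Pes94}). Finally, the passage from a discrete $\Pi(\fg)$ to a Lie group is classical and is included for completeness.

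\tableofcontents

\section{Basic Concepts and Notation}

All manifolds and Lie groups are real, smooth, Hausdorff and modelled on Banach spaces. We write \emph{1-connected} for connected and simply connected, and $\langle S\rangle$ for the group generated by $S$.

\subsection{Banach--Lie Groups}

Besides elementary Lie theory, we use two standard facts.

\begin{theorem}[{Monodromy principle, cf.\ \cite[Ch.~II, \S VII]{Che46}}]\label{th:monodromy}
Let $G$ be a 1-connected Lie group, $W=W^{-1}$ a connected open identity neighborhood and $\Gamma$ any group. A map $\rho\colon W\to\Gamma$ that satisfies $\rho(gg')=\rho(g)\rho(g')$ whenever $g,g',gg'\in W$ extends to a homomorphism $G\to\Gamma$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Th.~II.2]{GN03}}]\label{th:quotient}
Let $G$ be a Lie group with Lie algebra $\fg$, let $N$ be a normal subgroup and $\fn\subseteq\fg$ a closed ideal. Suppose that $N$ is a Lie subgroup with Lie algebra $\fn$, i.e., that $\exp y\in N\Leftrightarrow y\in\fn$ for all small $y\in\fg$. Then $G/N$ is a Lie group with Lie algebra $\fg/\fn$.
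\end{theorem}

\subsection{Lie Triple Systems and Symmetric Spaces}\label{sec:sym}

A \emph{(Banach--)Lie triple system} is a Banach space $\fm$ with a continuous trilinear bracket such that $[x,x,y]$ and the cyclic sum of $[x,y,z]$ vanish and every $[x,y,\cdot]$ is a derivation of the bracket. \emph{Morphisms} are continuous linear maps preserving the bracket. The \emph{center} is $\fz(\fm):=\{x\colon[x,\fm,\fm]=0\}$.

\emph{Morphisms} of symmetric spaces are smooth maps preserving the product. For a symmetric space $M$ and $b\in M$, we take from the literature only the construction of the exponential map and of the Lie triple system (cf.\ \cite[Sec.~3]{Nee02} and \cite[Sec.~5]{Klo09}):
\begin{itemize}
\item Give $\RR$ the product $s\cdot t=2s-t$. For $v\in T_bM$, there is a unique morphism $\alpha_v\colon\RR\to M$ with $\alpha_v'(0)=v$, and one puts $\Exp(v):=\alpha_v(1)$. The restriction $\Exp_b$ of $\Exp$ to $T_bM$ is smooth with $T_0\Exp_b=\id$.
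\item The \emph{derivations} of $M$, i.e., the smooth vector fields with $\xi(p\cdot q)=T\mu(\xi(p),\xi(q))$, form a Lie algebra. For $v\in T_bM$, there is a unique derivation $\xi_v$ with $\mu_b^*\xi_v=-\xi_v$ and $\xi_v(b)=v$. The Lie triple system $\Lts(M,b)$ is $T_bM$ with the bracket defined by the second of the relations
\begin{equation}\label{eq:brackets}
[\xi_x,\xi_y](b)=0,\qquad[[\xi_x,\xi_y],\xi_z]=\xi_{[x,y,z]}\qquad(x,y,z\in T_bM).
\end{equation}
\end{itemize}
The \emph{translation} by $v\in T_bM$ is the automorphism $\tau_v:=\mu_{\Exp(v/2)}\circ\mu_b$. It maps $b$ to $\Exp(v)$. By the uniqueness of $\alpha_v$, every morphism $\varphi$ of symmetric spaces satisfies
\begin{equation}\label{eq:natural}
\varphi\circ\Exp=\Exp\circ T\varphi\qquad\text{and}\qquad\varphi\circ\tau_v=\tau_{T\varphi(v)}\circ\varphi.
\end{equation}

We recall two well-known consequences. First, \emph{$(\tau_{tv})_{t\in\RR}$ is the flow of $\xi_v$}. Indeed, the involutions $s_t:=\mu_{\alpha_v(t/2)}$ satisfy $s_ts_rs_t=s_{2t-r}$. For $\tau_{tv}=s_ts_0$, this gives $\tau_{tv}\tau_{rv}\tau_{tv}=\tau_{(2t+r)v}$, hence $\tau_{ntv}=\tau_{tv}^n$ for $n\in\ZZ$. By continuity, we have a one-parameter group of automorphisms. It is reversed by $\mu_b$ and moves $b$ along $\alpha_v$, so its generator is $\xi_v$.

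Secondly, \emph{if $M$ is connected, then $\langle\tau_v\colon v\in T_bM\rangle$ acts transitively}. Indeed, by (\ref{eq:natural}), the orbit of $b$ contains with each point $p$ the set $\Exp(T_pM)$. The relation $q\in\Exp(T_pM)$ is symmetric and holds for all $q$ near $p$, so the orbit is open and closed.

\subsection{Symmetric Lie Algebras and Lie Groups}\label{sec:symgroups}

A \emph{symmetric Lie algebra} is a Banach--Lie algebra $\fg$ with an involutive automorphism $\theta$. Its eigenspaces are denoted by $\fg_\pm$, and $\fg_-$ is a Lie triple system under $[[x,y],z]$. Every Lie triple system $\fm$ arises in this way with $\fz(\fg)=\fz(\fm)$: one can take the \emph{standard embedding}, in which $\fg_+$ is the closed span of the operators $[x,y,\cdot]$ on $\fm$.

If $\fg$ is \emph{integrable}, i.e., the Lie algebra of a Lie group $G$, then $G$ can be chosen 1-connected, and $\theta$ integrates to an involution $\sigma$ of $G$. Given such a \emph{symmetric Lie group} $(G,\sigma)$, let $K:=(G^\sigma)_0=\langle\exp\fg_+\rangle$. Then $G/K$ is a symmetric space with product $gK\cdot hK=g\sigma(g)^{-1}\sigma(h)K$. At the base point $o:=K$, we have $\Lts(G/K,o)=\fg_-$ and $\Exp(x)=\exp(x)o$ (cf.\ \cite[Ex.~3.9]{Nee02}). These formulas give
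\begin{equation}\label{eq:homogeneous}
\tau_x(q)=\exp(x)q,\qquad k\Exp(x)=\Exp(\Ad(k)x)\qquad(x\in\fg_-,\ q\in G/K,\ k\in K).
\end{equation}

\section{Integrability of Lie Triple Systems}

We compare the translations of two symmetric spaces, first locally and then globally. After that, we recall the period groups and prove the criterion.

\subsection{Translations in Normal Charts}

For an element $x$ of a Lie triple system, we define the bounded operators
\[
D_x:=[\cdot,x,x],\qquad C_x:=\sum_{n\ge0}\frac{D_x^n}{(2n)!},\qquad S_x:=\sum_{n\ge0}\frac{D_x^n}{(2n+1)!}.
\]

\begin{lemma}\label{lem:jacobi}
Let $(M,b)$ be a pointed symmetric space. For all $x,v\in T_bM$, we have
\[
\xi_v(\Exp x)=T_b\tau_x(C_xv)\qquad\text{and}\qquad T_x\Exp_b(v)=T_b\tau_x(S_xv).
\]
\end{lemma}

\begin{proof}
The formula $J(t)v:=(\tau_{tx}^*\xi_v)(b)$ defines a smooth curve $J$ of bounded operators on $T_bM$. Every vector field $\eta$ satisfies $\frac{d}{dt}\tau_{tx}^*\eta=\tau_{tx}^*[\xi_x,\eta]$. By (\ref{eq:brackets}), we have $[\xi_x,\xi_v](b)=0$ and $[\xi_x,[\xi_x,\xi_v]]=\xi_{D_xv}$, so that
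\[
J(0)=\id,\qquad J'(0)=0,\qquad J''(t)=J(t)D_x.
\]
The unique solution is $J(t)=C_{tx}$. For $t=1$, this is the first formula.

Now put $\gamma(t,\varepsilon):=\tau_{-tx}(\tau_{t(x+\varepsilon v)}(b))$. Since $\xi_{x+\varepsilon v}=\xi_x+\varepsilon\xi_v$, we have
\[
\partial_t\gamma=\varepsilon\,(\tau_{tx}^*\xi_v)(\gamma),\qquad\gamma(t,0)=\gamma(0,\varepsilon)=b.
\]
Differentiating at $\varepsilon=0$ and integrating over $t$ gives $\partial_\varepsilon\gamma(1,0)=\int_0^1J(t)v\,dt=S_xv$. As $\Exp(x+\varepsilon v)=\tau_x(\gamma(1,\varepsilon))$, the second formula follows.
\end{proof}

\begin{lemma}\label{lem:local}
Let $(X,o)$ and $(M,b)$ be pointed symmetric spaces and let $V\subseteq T_oX$ be an open $0$-neighborhood that $\Exp_o$ maps diffeomorphically onto an open set $U$. For every morphism $u\colon\Lts(X,o)\to\Lts(M,b)$, the map
\[
f_u\colon U\to M,\quad\Exp(y)\mapsto\Exp(uy)\qquad(y\in V)
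\]
satisfies $Tf_u\circ\xi_x=\xi_{ux}\circ f_u$ on all of $U$, for every $x\in T_oX$.
\end{lemma}

\begin{proof}
Given $y\in V$, write $\xi_x(\Exp y)=T_y\Exp_o(w)$. By Lemma~\ref{lem:jacobi} for $X$, this means $C_yx=S_yw$. Applying $u$, we get $C_{uy}(ux)=S_{uy}(uw)$. By Lemma~\ref{lem:jacobi} for $M$ and the chain rule,
\[
\xi_{ux}(\Exp uy)=T_{uy}\Exp_b(uw)=Tf_u(T_y\Exp_o(w))=Tf_u(\xi_x(\Exp y)).\qedhere
\]
\end{proof}

\subsection{The Action on Frames}

The neighborhood $U$ in Lemma~\ref{lem:local} depends neither on $b$ nor on $u$. This allows us to treat all the maps $f_u$ at once.

\begin{proposition}\label{prop:global}
Let $(E,\sigma)$ be a 1-connected symmetric Lie group with Lie algebra $\fe$, and put $K:=(E^\sigma)_0$ and $X:=E/K$. Let $(M,b)$ be a pointed symmetric space and $u_0\colon\fe_-\to\Lts(M,b)$ a morphism. Then there is a map $F\colon X\to M$ with
\[
F(o)=b\qquad\text{and}\qquad F(\exp(x)q)=\tau_{u_0x}(F(q))\quad\text{for all }x\in\fe_-,\ q\in X.
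\]
\end{proposition}

\begin{proof}
A \emph{frame} is a morphism $u\colon\fe_-\to\Lts(M,p)$, not necessarily bijective, for some $p\in M$. We call $\beta(u):=p$ its \emph{foot point} and write $\cF$ for the set of all frames. Fix $V$ and $U$ as in Lemma~\ref{lem:local}. Each frame $u$ gives a map $f_u\colon U\to M$, from which it is recovered as $u=T_of_u$.

Choose open balls $B_\pm\subseteq\fe_\pm$ around $0$ so small that $(x,h)\mapsto\exp(x)\exp(h)$ maps $B_-\times B_+$ diffeomorphically onto an open set $W\subseteq E$, and that
\[
WWo\subseteq U\qquad\text{and}\qquad\Ad(\exp B_+)B_-\subseteq V.
\]
Then $Wo=\Exp(B_-)$ is open in $X$. For $u\in\cF$ and $g=\exp(x)k\in W$, where $x\in B_-$ and $k\in\exp B_+$, we put
\[
u.g:=T\tau_{ux}\circ u\circ\Ad(k)|_{\fe_-}.
\]
This is again a frame, because $\tau_{ux}$ is an automorphism of $M$ and $\Ad(k)$ is one of $\fe_-$. We claim that
\begin{equation}\label{eq:key}
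f_u(gq)=f_{u.g}(q)\qquad\text{for all }u\in\cF,\ g\in W,\ q\in Wo.
\end{equation}
Write $q=\Exp(y)$ with $y\in B_-$. By (\ref{eq:homogeneous}), the curve $t\mapsto\exp(tx)kq$, $0\le t\le1$, is an integral curve of $\xi_x$, and it stays in $WWo\subseteq U$. By Lemma~\ref{lem:local}, its image under $f_u$ is an integral curve of $\xi_{ux}$. Using (\ref{eq:homogeneous}) and (\ref{eq:natural}), we obtain
\[
f_u(gq)=\tau_{ux}(f_u(kq))=\tau_{ux}\big(\Exp(u\Ad(k)y)\big)=\Exp\big((u.g)y\big)=f_{u.g}(q),
\]
which proves the claim.

If $g,g',gg'\in W$, then $q$ and $g'q$ lie in $Wo$ for all $q$ near $o$, so that (\ref{eq:key}) yields
\[
f_{u.(gg')}(q)=f_u(gg'q)=f_{u.g}(g'q)=f_{(u.g).g'}(q).
\]
Taking tangent maps at $o$, we get $u.(gg')=(u.g).g'$. Since also $u.\one=u$, the elements of $W\cap W^{-1}$ act by permutations of $\cF$. We apply Theorem~\ref{th:monodromy} to the identity component of $W\cap W^{-1}$ and obtain a right action of $E$ on $\cF$ that is given by the above formula for $g$ near $\one$.

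For all $u\in\cF$, $k\in K$, $g\in E$ and all automorphisms $\varphi$ of $M$, we have
\[
\beta(u.k)=\beta(u)\qquad\text{and}\qquad(T\varphi\circ u).g=T\varphi\circ(u.g).
\]
Indeed, for $k$ and $g$ near $\one$, this follows from the defining formula and (\ref{eq:natural}), and such elements generate the connected groups $K$ and $E$. By the first identity, $F(go):=\beta(u_0.g)$ is well defined, and $F(o)=b$. By the second one, every small $x\in\fe_-$ satisfies
\[
F(\exp(x)go)=\beta\big((T\tau_{u_0x}\circ u_0).g\big)=\tau_{u_0x}(F(go))\qquad\text{for all }g\in E.
\]
For arbitrary $x$, we apply this $n$ times to $x/n$, with $n$ large.
\end{proof}

\subsection{The Period Groups}

Let $\fm$ be a Lie triple system and $(\fg,\theta)$ a symmetric Lie algebra with $\fg_-=\fm$ and $\fz(\fg)=\fz(\fm)=:\fz$. Both period groups are defined by means of the Banach--Lie algebra
\[
\fe:=\{(\gamma,x)\in C([0,1],\fg/\fz)\times\fg\colon\gamma(0)=0,\ \gamma(1)=x+\fz\},
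\]
which is always integrable (cf.\ \cite[Sec.~III]{GN03}, based on \cite{Est62}). It inherits an involution from $\theta$. Let $(E,\sigma)$ be the corresponding 1-connected symmetric Lie group, $K:=(E^\sigma)_0$ and $X:=E/K$.

The projection $\pi\colon\fe\to\fg$, $(\gamma,x)\mapsto x$, is a surjective homomorphism that respects the involutions. Its kernel $\fn=\fn_+\oplus\fn_-$ is the loop algebra of $\fg/\fz$. Each $z\in\fz$ has the lift $\hat z:=(0,z)\in\fe_-$, which is central in $\fe$.

Let $j_\fg\colon\widetilde N\to E$ be the homomorphism from a 1-connected Lie group that integrates the inclusion $\fn\hookrightarrow\fe$. Let $j_\fm\colon\widetilde Y\to X$ be a base point preserving morphism from a 1-connected symmetric space whose tangent map at the base point is the inclusion $\fn_-\hookrightarrow\fe_-$. For instance, $j_\fg$ induces such a morphism on $\widetilde N/\langle\exp\fn_+\rangle$.

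\begin{definition}[{cf.\ \cite[Sec.~III]{GN03} and \cite[Sec.~3.3 and 3.4]{Klo10b}}]
The \emph{period groups} of $\fg$ and $\fm$ are\footnote{In \cite{Klo10b}, the objects $E$, $X$, $j_\fg$ and $j_\fm$ are called $\widehat P(G)$, $\widehat P(M,b)$, $f_{(\fg,\theta)}$ and $f_\fm$, and $\fz$ is identified with its images in $E$ and $X$ under $z\mapsto\exp\hat z$ and $z\mapsto\Exp\hat z$.}
\[
\Pi(\fg):=\{z\in\fz\colon\exp\hat z\in\im j_\fg\}\qquad\text{and}\qquad\Pi(\fm):=\{z\in\fz\colon\Exp\hat z\in\im j_\fm\}.
\]
\end{definition}

Consider the subgroups $N:=\im j_\fg=\langle\exp\fn\rangle$ and $N_-:=\langle\exp\fn_-\rangle$ of $E$. The group $N$ is normal and $\sigma$-invariant, since $\fn$ is a closed ideal that is stable under the involution.

\begin{lemma}\label{lem:periods}
We have $\im j_\fm=N_-o=No$. Both period groups are subgroups of $\fz$, and
\[
2\Pi(\fm)\subseteq\Pi(\fg)\subseteq\Pi(\fm).
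\]
\end{lemma}

\begin{proof}
The translations by elements of $\fn_-$ generate a transitive group on $\widetilde Y$ (cf.\ Section~\ref{sec:sym}). Hence $\im j_\fm=N_-o$ by (\ref{eq:natural}) and (\ref{eq:homogeneous}). Since $\Ad(K)$ preserves $\fn_-$, the group $K$ normalizes $N_-$, so that $N_-K$ is a group. It contains $\exp(\fn_-)\exp(\fn_+)$, which is the image of an identity neighborhood of $\widetilde N$ and therefore generates $N$. Thus $N_-K=NK$, i.e., $N_-o=No$.

It follows that $\Pi(\fg)$ and $\Pi(\fm)$ are the preimages of the groups $N\subseteq NK$ under the homomorphism $z\mapsto\exp\hat z$. Finally, if $\exp\hat z=nk$ with $n\in N$ and $k\in K$, then Cartan's map $g\mapsto g\sigma(g)^{-1}$ turns this equation into $\exp(2\hat z)=n\sigma(n)^{-1}\in N$.
\end{proof}

\subsection{The Integrability Criterion}

\begin{theorem}[{Klotz, \cite[Sec.~3.4]{Klo10b}}]\label{th:main}
Let $(\fg,\theta)$ be a symmetric Banach--Lie algebra whose Lie triple system $\fm=\fg_-$ satisfies $\fz(\fm)=\fz(\fg)$, for instance the standard embedding of an arbitrary Banach--Lie triple system $\fm$. Then the following conditions are equivalent:
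\begin{enumerate}
\item[\rm(a)] $\fm$ is the Lie triple system of a pointed symmetric space.
\item[\rm(b)] $\fg$ is the Lie algebra of a Lie group.
\item[\rm(c)] $\Pi(\fm)$ is discrete.
\item[\rm(d)] $\Pi(\fg)$ is discrete.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c): Let $\fm=\Lts(M,b)$, and let $F\colon X\to M$ be the map given by Proposition~\ref{prop:global} for $u_0:=\pi|_{\fe_-}$. Since $u_0$ vanishes on $\fn_-$, we have $F(N_-o)=\{b\}$. For $z\in\Pi(\fm)$, the point $\exp(\hat z)o$ lies in $N_-o$ by Lemma~\ref{lem:periods}, so that
\[
\Exp_b(z)=\tau_z(b)=F(\exp(\hat z)o)=b.
\]
As $\Exp_b$ is injective near $0$, the point $0$ is isolated in the group $\Pi(\fm)$.

(c)$\Rightarrow$(d): By Lemma~\ref{lem:periods}, we have $\Pi(\fg)\subseteq\Pi(\fm)$.

(d)$\Rightarrow$(b): Since $\fe/\fn\cong\fg$, it suffices by Theorem~\ref{th:quotient} to show that every small $y\in\fe$ with $\exp y\in N$ lies in $\fn$. For all $w\in\fe$, we have $\pi\circ\Ad(\exp w)=e^{\ad\pi(w)}\circ\pi$. Hence $\pi\circ\Ad(n)=\pi$ for all $n\in N$, and consequently $e^{\ad\pi(y)}=\id_\fg$. As $y$ is small, this forces $\ad\pi(y)=0$, i.e., $z:=\pi(y)\in\fz$. Now $\hat z-y$ lies in $\fn$ and commutes with $y$, so that $\exp\hat z=\exp(y)\exp(\hat z-y)\in N$. Thus $z$ is a small element of $\Pi(\fg)$. By (d), we get $z=0$, i.e., $y\in\fn$.

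(b)$\Rightarrow$(a): Take the space $G/K$ of Section~\ref{sec:symgroups}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:global} also shows that $\Pi(\fm)$ does not depend on the choice of $\fg$. The data $\fe_-$, $\fn_-$ and $z\mapsto\hat z$ are determined by $\fm$. If a second choice leads to $(X',o')$ and $N'_-$, then the proposition, applied with $M=X'$ and $u_0=\id$, gives a map that sends $N_-o$ into $N'_-o'$ and $\Exp_o\hat z$ to $\Exp_{o'}\hat z$. So the first period group is contained in the second, and equality follows by symmetry.
\end{remark}

\begin{remark}
The factor $2$ in Lemma~\ref{lem:periods} cannot be omitted. For the skew-hermitian operators on an infinite-dimensional complex Hilbert space, with the involution given by a conjugation, it is shown in \cite[Sec.~3.4]{Klo10b} that $\Pi(\fg)=2\Pi(\fm)\cong\ZZ$.
\end{remark}

\end{document}
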